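\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Map}{{\rm Map}}

\title{A short proof of spectral convergence\\ for finite differences on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Finski's theorem that the rescaled eigenvalues and the eigenvectors of the discrete Laplacians on a square-tiled half-translation surface with a flat unitary vector bundle converge to those of the Friedrichs Laplacian with Neumann boundary conditions.
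The proof uses a partition of unity, Taylor's formula and Rellich's theorem for a square, and it shows that the resolvents converge in norm.

It needs no elliptic regularity, discrete potential theory or heat kernel estimates. The Harnack-type inequality on which the original proof rests becomes a corollary.

\tableofcontents

\section{Introduction}\label{sect_intro}

The spectrum of the Laplacian of a finite graph determines its number of spanning trees. After twisting by a vector bundle with a connection, it counts cycle-rooted spanning forests weighted by monodromy, see Forman \cite{Forman} and Kenyon \cite{Kenyon}.
To study these quantities on finer and finer discretizations of a surface, as in \cite{FinDet}, it is useful to know the limit of each eigenvalue.
For flat surfaces tiled by squares, this limit was found by Finski \cite{Fin}. Our purpose is to prove his result by elementary means.

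Let $\Psi$ be a \textit{half-translation surface} with piecewise geodesic, possibly empty, boundary $\partial\Psi$, tiled side to side by finitely many euclidean squares of area $1$.
Its metric is flat, with conical points ${\rm Con}(\Psi)$, whose angles are multiples of $\pi$, and boundary corners ${\rm Ang}(\Psi)$, whose angles are multiples of $\pi/2$.
We put $\Sigma := {\rm Con}(\Psi) \cup {\rm Ang}(\Psi)$; this set consists of corners of tiles.
Let $(F, h^F, \nabla^F)$ be a flat unitary vector bundle over the compact surface $\overline{\Psi} := \Psi \cup {\rm Con}(\Psi)$.

Cut each tile into $n^2$ equal squares, called \textit{cells}.
The vertices of the graph $\Psi_n$ are the centers of the cells, and each side shared by two cells gives an edge between their centers. (So there is a double edge at a conical point of angle $\pi$.)
Let $F_n$ be the restriction of $F$ to the vertices, and let $\phi_{v'v}$ be the parallel transport along an edge from $v'$ to $v$. The \textit{discrete Laplacian} acts on the space $\Map(V(\Psi_n), F_n)$ of sections of $F_n$ by
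\begin{equation}\label{eq_comb_lapl}
	\Delta_{\Psi_n}^{F_n} f(v) = \sum_{(v, v') \in E(\Psi_n)} \big( f(v) - \phi_{v'v} f(v') \big).
\end{equation}

Let $\Dcal$ be the space of sections of $F$ which are smooth up to the boundary, vanish near $\Sigma$, and have zero normal derivative on $\partial\Psi$. We call them \textit{test sections}.
The \textit{Laplacian} $\Delta_{\Psi}^{F}$ is the Friedrichs extension of the operator $(\nabla^F)^* \nabla^F$ with domain $\Dcal$.
Counting multiplicities, we denote by $\lambda_1 \leq \lambda_2 \leq \cdots$ the eigenvalues of $\Delta_{\Psi}^{F}$, and by $\lambda_1^n \leq \lambda_2^n \leq \cdots$ those of $n^2 \Delta_{\Psi_n}^{F_n}$.

\begin{thm}[{Finski \cite[Theorem 1.1]{Fin}}]\label{thm_eigval}
	For every $i \geq 1$, we have $\lambda_i^n \to \lambda_i$ as $n \to \infty$.
\end{thm}

To compare eigenvectors, we extend each $f \in \Map(V(\Psi_n), F_n)$ to the section of $F$ which is flat on every open cell and agrees with $f$ at the centers.
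Throughout the article, we identify in this way $\Map(V(\Psi_n), F_n)$ with a subspace $\Hn \subset L^2(\Psi, F)$. As a cell has area $n^{-2}$, we have
\begin{equation}\label{eq_norms}
	\| f \|_{L^2(\Psi, F)}^2 = \frac{1}{n^2} \sum_{v \in V(\Psi_n)} |f(v)|^2, \qquad f \in \Hn.
\end{equation}
Finski uses instead a piecewise linear extension $L_n f$, which we recall in Section \ref{sect_spectra}. We treat both.

Fix $i \geq 1$. Let $m_i$ be the multiplicity of $\lambda_i$, and let $f_{i,1}, \ldots, f_{i,m_i}$ be an orthonormal basis of its eigenspace.
Let $\mathcal{V}_i^n \subset \Hn$ be the sum of the eigenspaces of $n^2 \Delta_{\Psi_n}^{F_n}$ for the eigenvalues $\lambda_k^n$, where $k$ runs over the indices with $\lambda_k = \lambda_i$.

\begin{thm}[{Finski \cite[Theorem 1.3]{Fin}}]\label{thm_eigvec}
	For large $n$, there are pairwise orthogonal $f_{i,j}^n \in \mathcal{V}_i^n$, $1 \leq j \leq m_i$, with $\sum_{v} |f_{i,j}^n(v)|^2 = n^2$, such that both $f_{i,j}^n$ and $L_n f_{i,j}^n$ converge to $f_{i,j}$ in $L^2(\Psi, F)$ as $n \to \infty$.
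\end{thm}

We deduce the two theorems from a single statement. Let $\Pi_n$ be the orthogonal projection onto $\Hn$, and consider the following operators on $L^2(\Psi, F)$:
\begin{equation}\label{eq_resolvents}
	G := \big( 1 + \Delta_{\Psi}^{F} \big)^{-1}, \qquad
	G_n := \big( 1 + n^2 \Delta_{\Psi_n}^{F_n} \big)^{-1} \Pi_n.
\end{equation}

\begin{thm}\label{thm_res}
	As $n \to \infty$, the operators $G_n$ converge to $G$ in the operator norm.
\end{thm}

Let us compare our argument with the earlier ones.
Following Dodziuk \cite{Dodziuk} and Dodziuk--Patodi \cite{DodPat}, the proof in \cite{Fin} transfers eigenvectors from $\Psi$ to $\Psi_n$ and back, and shows that each transfer asymptotically preserves the energy.
This requires control of both kinds of eigenvectors near $\Sigma$.
For the continuous ones, it comes from a description of the Friedrichs domain and from the singular expansions of Grisvard \cite{Grisvard}. For the discrete ones, it comes from a Harnack-type inequality, proved using the asymptotics of lattice Green functions.
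Izyurov--Khristoforov \cite{IzKh} later obtained, in a more general setting, the convergence of heat traces, which gives another route to Theorem \ref{thm_eigval}.
They bypass the singular points, since Brownian motion avoids them, and rely on the functional central limit theorem and on Delmotte's parabolic Harnack inequality.

In the proof below, the only sections restricted to $\Psi_n$ are test sections, for which Taylor's formula suffices.
In the other direction, we interpolate only to gain compactness, so the interpolation may increase the energy by any fixed factor.
We can therefore use a smooth step in place of a linear one. A single formula then covers the interior, the boundary, the corners and the conical points, and the Neumann condition holds automatically.

The ingredients are classical.
Proving convergence of a difference scheme by compactness goes back to Courant--Friedrichs--Lewy \cite{CFL}. We follow the form that this method takes for finite volumes, see Eymard--Gallou\"et--Herbin \cite{EGH} and Droniou \cite[\S 2]{Droniou}. Convergence of finite volume eigenvalues for the Dirichlet problem in a euclidean domain was proved by Koprucki--Eymard--Fuhrmann \cite{KEF}.
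The step from compactness to norm convergence is familiar from the theory of collectively compact operators, see Anselone \cite{Anselone}.
Smoothing by a partition of unity is used by Chavel \cite[\S VI.5]{Chavel} and, for vector bundles, by Mantuano \cite{Mantuano}, who compares eigenvalues up to multiplicative constants.
Our contribution is to fit these ideas to the singular setting of \cite{Fin}. We use no result from the works just mentioned: apart from basic Hilbert space theory, we quote only Rellich's theorem for a square.

Section \ref{sect_analysis} records the elementary properties of the two Laplacians.
Section \ref{sect_fd} contains the proofs of Theorems \ref{thm_eigval}, \ref{thm_eigvec}, \ref{thm_res}.
In Section \ref{sect_harnack}, which is not needed for these proofs, we recover the Harnack-type inequality of \cite{Fin}.

\medskip
\textbf{Notation.}
We abbreviate $\nabla := \nabla^F$, $\Delta := \Delta_{\Psi}^{F}$ and $A_n := n^2 \Delta_{\Psi_n}^{F_n}$.
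The symbols $\scal{\cdot}{\cdot}$ and $\|\cdot\|$ refer to the $L^2$-product over $\Psi$, also for elements of $\Hn$, and $\|\cdot\|$ denotes the operator norm as well.
We write $\scal{u}{w}_1 := \scal{u}{w} + \scal{\nabla u}{\nabla w}$ for the scalar product of the Sobolev space $H^1(\Psi, F)$, and $\|\cdot\|_1$ for its norm.
The letter $C$ stands for constants which depend only on the tiled surface.
We always assume $n \geq 3$, so that the four corners of a cell are distinct points of $\overline{\Psi}$.

\section{Preliminaries on flat surfaces}\label{sect_analysis}

In Section \ref{sect_discr}, we describe the graph $\Psi_n$ around a corner of a cell. In Section \ref{sect_friedr}, we restate the definition of the Friedrichs extension in terms of its resolvent.

\subsection{Discretizations and their energy}\label{sect_discr}

For $f \in \Hn$ and an edge $e = (v, v')$, let $J_e(f) := |f(v) - \phi_{v'v} f(v')|$ be the \textit{jump} of $f$ along $e$.
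Since the connection is unitary, grouping the terms of (\ref{eq_comb_lapl}) by edges and using (\ref{eq_norms}) shows that $A_n$ is self-adjoint on $\Hn$ and that
\begin{equation}\label{eq_energy}
	\En(f) := \scal{A_n f}{f} = \sum_{e \in E(\Psi_n)} J_e(f)^2,
\end{equation}
where each unoriented edge is counted once. In particular, $G_n$ is self-adjoint, has finite rank, and satisfies $0 \leq G_n \leq 1$. Its nonzero eigenvalues are the numbers $(1 + \lambda_i^n)^{-1}$.

We call the corners of the cells \textit{nodes}; they include the points of $\Sigma$.
At most $M$ cells meet at a node, where $M$ depends on the angles at $\Sigma$, but not on $n$.
On a cell with a corner at the node $P$, we use the euclidean coordinates $x, y \in [0, 1/n]$ along the two sides issuing from $P$.
The \textit{star} ${\rm St}(P)$ is the union of the sets $\{ x, y < 1/n \}$ over all these cells.
It is open in $\overline{\Psi}$, has area at most $M/n^2$, and contracts radially to $P$. Hence $F$ has a flat orthonormal frame over ${\rm St}(P)$.

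Let $E(P)$ be the set of edges of $\Psi_n$ which cross a side issuing from $P$.
There are at most $M$ of them, they lie in ${\rm St}(P)$, and they form a path or a cycle through the centers of all the cells at $P$.
Each edge belongs to $E(P)$ for exactly two nodes $P$.

\subsection{Resolvent of the Friedrichs extension}\label{sect_friedr}

Let $W$ be the closure of $\Dcal$ in $H^1(\Psi, F)$.
By definition, the Friedrichs extension is the self-adjoint operator associated with the closed form $\|\nabla u\|^2$ on $W$, cf. \cite[Theorem X.23]{RS}.
In other words, for $g \in L^2(\Psi, F)$, the section $Gg$ is the unique element of $W$ such that
\begin{equation}\label{eq_weak}
	\scal{Gg}{w}_1 = \scal{g}{w} \qquad \text{for all } w \in W.
\end{equation}
For $s \in \Dcal$, integration by parts gives
\begin{equation}\label{eq_green}
	\scal{u}{s}_1 = \scal{u}{(1 + \Delta) s}
\end{equation}
for all $u \in \Dcal$, and so, by continuity, for all $u \in W$. As $\Dcal$ is dense in $W$, we obtain
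\begin{equation}\label{eq_char}
	u = Gg
	\quad \Longleftrightarrow \quad
	u \in W \ \text{ and } \ \scal{u}{(1 + \Delta) s} = \scal{g}{s} \ \text{ for all } s \in \Dcal.
\end{equation}

Rellich's theorem states that the inclusion $H^1((0,1)^2) \hookrightarrow L^2((0,1)^2)$ is compact, cf. \cite[Theorem 6.2]{Adams}.
Applied in a flat orthonormal frame on each of the finitely many open tiles, it shows that the inclusion $W \hookrightarrow L^2(\Psi, F)$ is compact.
By (\ref{eq_weak}), we have $\|Gg\|_1 \leq \|g\|$, so the positive self-adjoint operator $G$ is compact. Thus the spectrum of $\Delta$ is discrete, and the eigenvalues of $G$ are the numbers $(1 + \lambda_i)^{-1}$.

\section{Convergence by compactness, proofs of Theorems \ref{thm_eigval}, \ref{thm_eigvec}, \ref{thm_res}}\label{sect_fd}

The proofs rest on two propositions. The first says that a discrete section of bounded energy is close to an element of $W$ of bounded energy.

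\begin{prop}\label{prop_smooth}
	For every $f \in \Hn$, there is a section $S_n f \in W$ such that
	\begin{equation}\label{eq_smooth}
		n^2 \| S_n f - f \|^2 + \| \nabla S_n f \|^2 \leq C \, \En(f).
	\end{equation}
\end{prop}

For $s \in \Dcal$, let $R_n s \in \Hn$ be the restriction of $s$ to the vertices of $\Psi_n$.

\begin{prop}\label{prop_taylor}
	For every $s \in \Dcal$, we have $R_n s \to s$ and $A_n R_n s \to \Delta s$ in $L^2(\Psi, F)$ as $n \to \infty$.
\end{prop}

In Section \ref{sect_res}, we derive Theorem \ref{thm_res} from these propositions, which are then proved in Sections \ref{sect_smooth} and \ref{sect_taylor}. In Section \ref{sect_spectra}, we deduce Theorems \ref{thm_eigval} and \ref{thm_eigvec}.

\subsection{Convergence of the resolvents, a proof of Theorem \ref{thm_res}}\label{sect_res}

Suppose that the theorem fails. Then, along a subsequence, there are $g_n \in L^2(\Psi, F)$ such that $\|g_n\| = 1$ and $\| G_n g_n - G g_n \|$ is bounded away from zero.
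The section $f_n := G_n g_n \in \Hn$ satisfies $(1 + A_n) f_n = \Pi_n g_n$, and hence
\begin{equation}\label{eq_apriori}
	\| f_n \|^2 + \En(f_n) = \scal{g_n}{f_n} \leq 1.
\end{equation}
By Proposition \ref{prop_smooth}, the sequence $S_n f_n$ is bounded in $W$, and $\| S_n f_n - f_n \| \to 0$.
Passing to a further subsequence, we may assume that $g_n$ converges weakly in $L^2(\Psi, F)$ to some $g$, and that $S_n f_n$ converges weakly in $W$ to some $u \in W$.
Since the inclusion $W \hookrightarrow L^2(\Psi, F)$ is compact, $\| f_n - u \| \to 0$.

Let $s \in \Dcal$. As $A_n$ is self-adjoint and $R_n s \in \Hn$, we have
\begin{equation}
	\scal{f_n}{(1 + A_n) R_n s} = \scal{g_n}{R_n s}.
\end{equation}
By Proposition \ref{prop_taylor}, the limit of this identity is $\scal{u}{(1 + \Delta) s} = \scal{g}{s}$.
So $u = Gg$ by (\ref{eq_char}), that is, $G_n g_n \to Gg$ in norm.
But $G$ is compact, so $G g_n \to Gg$ in norm as well. This contradicts the choice of $g_n$. \qed

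\subsection{Smoothing of discrete sections, a proof of Proposition \ref{prop_smooth}}\label{sect_smooth}

Fix once and for all a smooth function $\eta : \mathbb{R} \to [0, 1]$ such that
\begin{equation}\label{eq_eta}
	\eta(t) = 1 \ \text{ for } t \leq 1/3, \qquad \eta(t) + \eta(1 - t) = 1 \ \text{ for all } t.
\end{equation}
For a node $P$, define $\rho_P := \eta(nx) \eta(ny)$ on each cell at $P$, in the coordinates of Section \ref{sect_discr}, and $\rho_P := 0$ on the other cells.
By (\ref{eq_eta}), we have $\sum_P \rho_P = 1$ on every cell.

On a side issuing from $P$, the function $\rho_P$ equals $\eta(nt)$, where $t$ is the arc length from $P$, and on all other sides it vanishes. So its definitions on adjacent cells agree.
Moreover, on the strip of width $1/(3n)$ along any side of a cell, $\rho_P$ does not depend on the coordinate normal to this side. In particular, it is constant near each node.
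Therefore $\rho_P$ is smooth on $\overline{\Psi} \setminus \Sigma$ and has zero normal derivative on $\partial\Psi$. It is supported in ${\rm St}(P)$, and $|d \rho_P| \leq Cn$.

For each node $P$, choose any cell at $P$, and let $f_P$ be the flat section over ${\rm St}(P)$ which coincides with $f$ inside this cell. We define
\begin{equation}\label{eq_sn}
	S_n f := \sum_P \rho_P f_P.
\end{equation}

Let us prove (\ref{eq_smooth}).
In a flat orthonormal frame over ${\rm St}(P)$, the section $f$ is constant on each cell, and $f_P$ is one of these constants. Since the edges of $E(P)$ connect all the cells at $P$, we have
\begin{equation}\label{eq_osc}
	|f_P - f|^2 \leq \Big( \sum_{e \in E(P)} J_e(f) \Big)^2 \leq M \sum_{e \in E(P)} J_e(f)^2
	\qquad \text{almost everywhere on } {\rm St}(P).
\end{equation}
Inside a cell, the identity $\sum_P \rho_P = 1$ gives
\begin{equation}
	S_n f - f = \sum_P \rho_P \, (f_P - f), \qquad
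	\nabla S_n f = \sum_P d\rho_P \otimes (f_P - f),
\end{equation}
where $P$ runs over the four corners of the cell. By (\ref{eq_osc}) and the bound $M/n^2$ on the area of a star,
\begin{equation}
	n^2 \| S_n f - f \|^2 + \| \nabla S_n f \|^2
	\leq C n^2 \sum_P \int_{{\rm St}(P)} |f_P - f|^2
	\leq C M^2 \sum_P \sum_{e \in E(P)} J_e(f)^2.
\end{equation}
The last double sum equals $2 \En(f)$, so (\ref{eq_smooth}) holds.

It remains to check that $u := S_n f$ lies in $W$.
This section is smooth away from $\Sigma$ and satisfies the Neumann condition, and both $u$ and $\nabla u$ are bounded. If $\Sigma$ is empty, then $u \in \Dcal$.
Otherwise, we use the standard logarithmic cut-off. Let $r$ be the distance to $\Sigma$, and for small $\epsilon > 0$, put $\chi_{\epsilon} := \eta(\log r / \log \epsilon)$.
This function is smooth, vanishes for $r \leq \epsilon^{2/3}$, and equals $1$ for $r \geq \epsilon^{1/3}$.
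Its normal derivative on $\partial\Psi$ is zero, because near a corner the boundary consists of two radial segments. Thus $\chi_{\epsilon} u \in \Dcal$.
In polar coordinates around the points of $\Sigma$, we get
\begin{equation}
	\| d \chi_{\epsilon} \|^2 \leq \frac{C}{(\log \epsilon)^2} \int_{\epsilon}^{1} \frac{dr}{r} = \frac{C}{|\log \epsilon|}.
\end{equation}
As $\epsilon \to 0$, we therefore have $d\chi_{\epsilon} \otimes u \to 0$ in $L^2$, while $\chi_{\epsilon} u \to u$ and $\chi_{\epsilon} \nabla u \to \nabla u$ in $L^2$ by dominated convergence.
Hence $\| \chi_{\epsilon} u - u \|_1 \to 0$, and $u \in W$. \qed

\subsection{Finite differences of test sections, a proof of Proposition \ref{prop_taylor}}\label{sect_taylor}

Put $h := 1/n$. All the derivatives of $s$ are bounded, and the constants in the symbols $O(\cdot)$ below depend only on $s$.

Let $v$ be the center of a cell, and let $\xi$ be the unit vector pointing from $v$ to the midpoint of one of its four sides.
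Denote by $a_{\xi}(t) \in F_v$ the value of $s$ at time $t$ on the geodesic issuing from $v$ in the direction $\xi$, transported back to $v$ along this geodesic.
If the side is shared with another cell, then $a_{\xi}$ is defined on $[0, h]$, and the side contributes to the sum (\ref{eq_comb_lapl}) for $R_n s$ the term
\begin{equation}
	a_{\xi}(0) - a_{\xi}(h) = - h \, a_{\xi}'(h/2) + O(h^3).
\end{equation}
If the side lies on $\partial\Psi$, it contributes $0$, which equals $- h \, a_{\xi}'(h/2)$ by the Neumann condition.
In both cases, then, the contribution is
\begin{equation}
	- h \, a_{\xi}'(0) - \frac{h^2}{2} a_{\xi}''(0) + O(h^3).
\end{equation}
Now sum over the four directions. The first-order terms for $\xi$ and $-\xi$ cancel. The second-order terms add up to $h^2 \Delta s(v)$, since $\Delta = - \partial_x^2 - \partial_y^2$ in a flat frame.
Thus $A_n R_n s(v) = \Delta s(v) + O(h)$.

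In a flat frame, $s$ and $\Delta s$ vary by $O(h)$ over a cell. So $|R_n s - s|$ and $|A_n R_n s - \Delta s|$ are $O(h)$ on every open cell. As $\Psi$ has finite area, the proposition follows. \qed

\subsection{Eigenvalues and eigenvectors, proofs of Theorems \ref{thm_eigval}, \ref{thm_eigvec}}\label{sect_spectra}

\begin{proof}[Proof of Theorem \ref{thm_eigval}]
	By the min-max principle, the $i$-th largest eigenvalue of a compact non-negative self-adjoint operator $T$ is the maximum, over $i$-dimensional subspaces $U$, of the minimum of $\scal{Tu}{u}$ on the unit sphere of $U$.
	Hence, as soon as $\dim \Hn \geq i$, we have
	\begin{equation}
		\Big| \frac{1}{1 + \lambda_i^n} - \frac{1}{1 + \lambda_i} \Big| \leq \| G_n - G \|.
	\end{equation}
	The right-hand side tends to zero by Theorem \ref{thm_res}.
\end{proof}

We now recall the extension $L_n f$ from \cite[\S 3.2]{Fin}, working in local flat frames.
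First, the values of $f$ on the cells at each point of $\Sigma$ are replaced by their mean.
The segments joining the center of each cell to the midpoints of its sides cut $\overline{\Psi}$ into pieces, one for each node.
On the piece at a point of $\Sigma$, the section $L_n f$ equals the above mean.
Any other interior node gives a square, which is halved by a diagonal, and $L_n f$ is the affine interpolation on each half.
Any other boundary node gives a rectangle, on which $L_n f$ interpolates affinely between the two vertices of $\Psi_n$ and is constant in the direction normal to $\partial\Psi$.

We need only one feature of this construction. Put $K := M + 2$.
If $z$ lies inside the cell with center $v$, then $L_n f(z)$ is a convex combination of values of $f$, each transported to $v$ along a path of at most $K$ edges, and then to $z$ inside the cell.
Consequently,
\begin{equation}
	|L_n f(z) - f(z)|^2 \leq K^2 \sum_{e} J_e(f)^2,
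\end{equation}
where $e$ runs over the edges of the ball of radius $K$ around $v$ in $\Psi_n$.
The degrees of $\Psi_n$ are at most $4$, so each edge lies in at most $C$ such balls. Integrating over the cells, we obtain
\begin{equation}\label{eq_ln}
	\| L_n f - f \|^2 \leq \frac{C}{n^2} \, \En(f), \qquad f \in \Hn.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_eigvec}]
	Let $\mu := (1 + \lambda_i)^{-1}$, and let $\pi_n$ be the orthogonal projection of $L^2(\Psi, F)$ onto $\mathcal{V}_i^n$. It commutes with $G_n$.
	The spectrum of $G_n$ on $\ker \pi_n$ consists of $0$ and of numbers $(1 + \lambda_k^n)^{-1}$ with $\lambda_k \neq \lambda_i$.
	Apply Theorem \ref{thm_eigval} to the first index $k$ with $\lambda_k > \lambda_i$, and to the last one with $\lambda_k < \lambda_i$, if there is one. Since $\lambda_k^n$ is monotone in $k$, there is $\gamma > 0$ such that for large $n$, this spectrum stays at distance at least $\gamma$ from $\mu$.
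	As $G f_{i,j} = \mu f_{i,j}$, we get
	\begin{equation}
		\gamma \, \| f_{i,j} - \pi_n f_{i,j} \|
		\leq \| (1 - \pi_n) (G_n - \mu) f_{i,j} \|
		\leq \| (G_n - G) f_{i,j} \| \to 0.
	\end{equation}
	So the family $\pi_n f_{i,j}$, $1 \leq j \leq m_i$, converges to the orthonormal family $f_{i,j}$.
	For large $n$, the Gram--Schmidt process turns it into an orthonormal family $f_{i,j}^n \in \mathcal{V}_i^n$ with the same limit.
	By (\ref{eq_norms}), this family has the required normalization.
	Finally, $\En(f_{i,j}^n) \leq \max \{ \lambda_k^n : \lambda_k = \lambda_i \}$ is bounded in $n$, so $L_n f_{i,j}^n \to f_{i,j}$ by (\ref{eq_ln}).
\end{proof}

\section{The Harnack-type inequality as a consequence}\label{sect_harnack}

In this last section, we show that the main technical estimate of \cite{Fin} follows from Theorem \ref{thm_res}.

\begin{cor}\label{cor_harnack}
	Let $f_n \in \Hn$ be such that $\| f_n \|$ and $\| A_n f_n \|$ are bounded. Then, as $n \to \infty$,
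	\begin{equation}\label{eq_harnack}
		\max_{e \in E(\Psi_n)} J_e(f_n) \to 0.
	\end{equation}
\end{cor}

\begin{rem}
	In \cite[Theorem 3.11]{Fin}, the conclusion (\ref{eq_harnack}) is proved under the stronger assumption that $\| f_n \| = 1$ and $|A_n f_n| \leq \lambda |f_n|$ at every vertex, for a fixed $\lambda > 0$.
\end{rem}

\begin{proof}
	It is enough to show that every subsequence has a further subsequence along which (\ref{eq_harnack}) holds.
	We may thus assume that the bounded sequence $g_n := (1 + A_n) f_n$ converges weakly to some $g$.
	By Theorem \ref{thm_res} and the compactness of $G$, the sections $f_n = G_n g_n$ converge in norm to $u := Gg \in W$.

	Take $s \in \Dcal$, and put $w_n := f_n - R_n s$. By Proposition \ref{prop_taylor}, $w_n$ converges in norm to $u - s$, and $(1 + A_n) w_n$ converges weakly to $g - (1 + \Delta) s$. From (\ref{eq_energy}), (\ref{eq_weak}) and (\ref{eq_green}), we deduce
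	\begin{equation}
		\max_e J_e(w_n)^2 \leq \scal{(1 + A_n) w_n}{w_n}
		\to \scal{g - (1 + \Delta) s}{u - s} = \| u - s \|_1^2.
	\end{equation}
	Since $J_e(R_n s) \leq n^{-1} \sup |\nabla s|$, it follows that $\limsup_{n} \max_e J_e(f_n) \leq \| u - s \|_1$.
	The right-hand side can be made arbitrarily small, because $\Dcal$ is dense in $W$.
\end{proof}

\end{document}
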